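# Logarithmic terms and affine cells of Grassmannians

Claude

*Autonomous unpublished manuscript*

Let $(L,h)$ be a positive Hermitian line bundle, with curvature form $\omega$, on a compact connected complex manifold $X$ of dimension $n$. The Szegő and Bergman kernels of the unit disc bundle in $L^*$ usually have logarithmic terms at the boundary. Lu and Tian [LT] conjectured that on $\mathbb P^n$ only the Fubini–Study metrics have no such term in the Szegő kernel. The same question for other Hermitian symmetric spaces has been answered for metrics close to the symmetric one ([LPZ], [LS]). Loi, Mossa and Zuddas [LMZ] conjectured that on a compact manifold a finite Tian–Yau–Catlin–Zelditch expansion forces the quantization to be regular.

We treat all Grassmannians, and more generally all irreducible Hermitian symmetric spaces of compact type except the Lagrangian Grassmannians $LG(r,2r)$, $r\ge3$. On these spaces we prove the conjecture of Loi, Mossa and Zuddas. We also prove the global form of the Lu–Tian statement, for both kernels, among all projectively induced metrics. The proof rests on a result related to Hirzebruch's problem on compactifications of $\mathbb C^n$: the big cells are the only acyclic complements of hypersurfaces in these spaces. The question about logarithmic terms of arbitrary smooth metrics is not settled here.

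## 1. Examples and known results

Let $T_m$ be the sum of the squared pointwise norms of an orthonormal basis of $H^0(X,L^m)$, for the volume form $\omega^n$. Define $\tilde T_m$ in the same way from $H^0(X,L^m\otimes K_X)$. There are asymptotic expansions
$$T_m\sim\sum_{j\ge0}a_jm^{n-j},\qquad \tilde T_m\sim\sum_{j\ge0}\tilde a_jm^{n-j},\tag{1.1}$$
where $a_0$ and $\tilde a_0$ are positive constants.

The logarithmic term of the Szegő kernel vanishes if and only if $a_j=0$ for $j>n$ ([LT], [EXX]). By a theorem of Ebenfelt, Xiao and Xu, that of the Bergman kernel vanishes if and only if $\tilde a_j=0$ for $j>n+1$ (see [LS], Theorem 1.1).

We say that an expansion in (1.1) *terminates* if it has finitely many nonzero terms. It is *finite* if, in addition, it is an equality for all large $m$. The quantization is *regular* if $T_m$ is constant for all large $m$.

We call $h$ *polynomial* if $h^{-1}=K(x,x)$ for a holomorphic section $K(x,y)$ of $L\boxtimes\bar L$ on $X\times\bar X$. A metric induced by a holomorphic immersion in some $\mathbb P^N$ is of this kind, with $K=\sum s_i(x)\overline{s_i(y)}$. For a polynomial metric set
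$$U_y=\{x:K(x,y)\ne0\},\qquad D_y(x)=\log\frac{K(x,x)K(y,y)}{|K(x,y)|^2}.$$
The function $D_y$ is Calabi's *diastasis*. It is a real analytic exhaustion function on the affine variety $U_y$. It satisfies $i\partial\bar\partial D_y=\omega$ and has a nondegenerate local minimum, equal to $0$, at $y$.

**Examples 1–3.** 1. On a Grassmannian the symmetric metric is given in matrix coordinates by $K=\det(1+xy^*)$. Each $U_y$ is a big Schubert cell.

2. Invariant metrics on flag manifolds give regular quantizations, and both expansions are finite. For the vanishing of logarithmic terms on these spaces see [EZ] and [ALZ].

3. The product Fubini–Study metric on the blow-up of $\mathbb P^n$ at a point is polynomial, and its Bergman kernel has no logarithmic term ([LS], Appendix A). So termination does not imply homogeneity on an arbitrary $X$.

**Theorem 1** ([LT], [LPZ], [LS]). *Let $X$ be a Hermitian symmetric space of compact type, and let $h$ be sufficiently close to an invariant metric in a suitable $C^k$ norm. If one of the two logarithmic terms vanishes, then $\omega$ is the pull-back of the invariant form by an automorphism.*

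Finite expansions lead to polynomial metrics.

**Lemma 1.** *If one of the expansions (1.1) is finite, then $h$ is polynomial.*

*Proof.* Let $u_m(x,y)$ be the reproducing kernel of the corresponding space of sections, multiplied by a fixed large power of $m$. In local frames, for large $m$,
$$u_m(x,x)=p(m,x)h(x)^{-m}.$$
Here $p$ is a polynomial in $m$ of some degree $d$, with nowhere vanishing leading coefficient. The minimal linear recurrence of this sequence has characteristic polynomial $(t-h^{-1})^{d+1}$. In particular, its Hankel determinants of size $d+1$ are nonzero.

By Cramer's rule, $h^{-1}$ extends to a meromorphic section $K$ of $L\boxtimes\bar L$, holomorphic near the diagonal. The diagonal is maximally totally real, so the recurrence holds on all of $X\times\bar X$. Thus
$$u_m=K^m\sum_{j=0}^dm^jv_j$$
with meromorphic $v_j$. Along a given prime divisor, the order of the sum equals the least order of the $v_j$ for all but finitely many $m$. Since every $u_m$ is holomorphic, $K$ has no poles. ∎

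## 2. A mean value formula

From now on $h$ is polynomial and one of the expansions (1.1) terminates. Fix $y\in X$ and write $U=U_y$, $D=D_y$.

The off-diagonal extensions of the coefficients in (1.1) could have poles in $U$. We avoid them by passing to a dual reproducing formula, which involves these coefficients only on the diagonal. This is a form of Karabegov's duality for star products (see [KS]); we include a proof.

In the case of $\tilde T_m$, put $N=\mathcal O_X$ and $J=1$. In the case of $T_m$, put $N=K_X$ and
$$J=dz_1\wedge\dots\wedge dz_n,\qquad z_i(x)=\frac{\partial\log K(x,y)}{\partial\bar y_i}.$$
In both cases $J$ is a holomorphic section of $N$ on $U$, and $J(y)\ne0$.

Replace $m$ by $-s$ in the terminating expansion. Multiply by $(-1)^n$ and by a power of $s$ to get a polynomial $\sum_{j=0}^d\beta_js^j$. The $\beta_j$ are real analytic functions on $X$, and $\beta_d$ is a positive constant.

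For a section $F$ of $N$, let $F\bar J$ denote the top-degree form $F\omega^n$ if $N=\mathcal O_X$, and $i^{n^2}F\wedge\bar J$ if $N=K_X$.

**Lemma 2.** *Let $F$ be a holomorphic section of $N$ near $y$, with $F(y)=0$. Then, integrating over a small neighborhood of $y$,*
$$\sum_{j=0}^ds^j\int\beta_je^{-sD}F\bar J=O(s^{-\infty})\qquad(s\to+\infty).\tag{2.1}$$

*Proof.* Choose coordinates centered at $y$ and a frame of $L$ in which $h=e^{-D}$. Write $D(x)=\psi(x,\bar x)$ with $\psi$ holomorphic. We may assume that
$$\psi(x,\eta)=x\cdot\eta+\cdots,\qquad \psi(x,0)=\psi(0,\eta)=0.$$
Put $\mu=\det(\partial^2\psi/\partial x_i\partial\eta_j)$ in the case of $T_m$, and $\mu=1$ in the case of $\tilde T_m$. Let $d\lambda$ be Lebesgue measure.

We use the local construction of the Bergman kernel in [BBS]. It gives a formal series $b(s;x,\eta)=\sum b_j(x,\eta)s^{n-j}$ with holomorphic coefficients and $b_0(0,0)\ne0$. For every $M$, a sufficiently long truncation of $b$ satisfies
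$$f(x)=\int b(s;x,\bar w)e^{s\psi(x,\bar w)-sD(w)}f(w)\mu(w,\bar w)\,d\lambda(w)+O\big(s^{-M}e^{sD(x)/2}\|f\|_s\big).\tag{2.2}$$
Here $f$ is any holomorphic function on a small ball, the integral is taken with a cutoff equal to $1$ near $x$, and $\|\cdot\|_s$ is the $L^2$ norm with weight $e^{-sD}$. Up to a constant factor, $b(m;x,\bar x)\mu\,d\lambda$ is the series (1.1) times $\omega^n$.

The next integrals denote formal stationary phase series at nondegenerate critical points. Such series are defined up to sign. They can be computed by successive integration when the first partial Hessian is nondegenerate. Define
$$(Af)(\eta)=\int\mu(w,\eta)e^{-s\psi(w,\eta)}f(w)\,dw,\qquad (Bg)(x)=\int b(s;x,\eta)e^{s\psi(x,\eta)}g(\eta)\,d\eta.$$

Let $\alpha$ be a holomorphic germ with a nondegenerate critical point at $0$, and let $\gamma(\eta)$ be the critical value of $\psi(w,\eta)-\alpha(w)$. Then $\gamma$ is a germ of the same kind, and every such germ is obtained in this way. The operator $A$ sends expressions $Fe^{s\alpha}$, with formal amplitude $F$, to expressions $Ge^{-s\gamma}$. It does so bijectively, since its leading term is a change of variable followed by multiplication by a unit. The operator $B$ acts in the opposite direction.

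The double integrals defining $BA$ and $AB$ make sense without the nondegeneracy of $\alpha$ and $\gamma$. Indeed, in each Hessian one diagonal block is zero and the off-diagonal blocks are invertible. It follows that every coefficient of $e^{-s\alpha}BA(Fe^{s\alpha})$ at $x$ is holomorphic in $(x,d\alpha(x))$ and polynomial in the higher derivatives of $\alpha$ at $x$. The same is true of $AB$ and $\gamma$.

Suppose that $\alpha-\psi(\cdot,\bar x)$ has a critical point at $x$ with small Hessian. Then (2.2), applied to $f=Fe^{s\alpha}$, gives $BAf(x)=Cf(x)$ with a nonzero constant $C$. The points $(x,\partial D(x))$ form a maximally totally real submanifold of $\mathbb C^{2n}$. So this identity holds for all $\alpha$ and all $x$ near $0$.

Hence $ABg=Cg$ for $g=Ge^{-s\gamma}$ with $\gamma$ nondegenerate. By polynomial dependence it also holds for $\gamma=0$. Evaluating at $0$, we get
$$\iint\mu(x,0)\,b(s;x,\eta)\,e^{s\psi(x,\eta)}G(\eta)\,dx\,d\eta=0\qquad\text{if }G(0)=0.$$
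Replace $s$ by $-s$. Up to a constant, the left side becomes the Laplace expansion of the integral over $\eta=\bar x$. Its complex conjugate gives (2.1), because $J=\mu(x,0)$ in our coordinates. ∎

Let $\Omega_r$ be the component of $\{D<r\}$ containing $y$. Let $c$ be the supremum of those $r$ for which $y$ is the only critical point of $D$ in $\overline\Omega_r$. Put
$$W_r=\sum_{j=0}^d\beta_j\frac{(r-D)^{d-j}}{(d-j)!}.$$

**Lemma 3.** *Let $F$ be a holomorphic section of $N$ on $U$, with $F(y)=0$. For every finite $r$ with $0<r\le c$,*
$$\int_{\Omega_r}W_r\,F\bar J=0.\tag{2.3}$$

*Proof.* Call the integral $I(r)$. By the analytic Morse lemma it is a convergent power series in $r$ near $0$. The gradient flow of $D$ shows that it is analytic on $(0,c)$.

Up to exponentially small terms, $\int_0^\epsilon e^{-sr}I(r)\,dr$ is $s^{-d-1}$ times the left side of (2.1). So the Taylor series of $I$ vanishes, and $I=0$ on $(0,c)$. The case $r=c$ follows by dominated convergence. ∎

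## 3. Critical points of the diastasis

We shall test (2.3) on sections peaked at a critical point. The next lemma deals with the limit at a saddle. Let
$$P(w)=-\tfrac12\sum\kappa_iw_i^2,\qquad Q(w)=|w|^2+2\operatorname{Re}P(w),\qquad \kappa_1\ge\dots\ge\kappa_n\ge0.\tag{3.1}$$

**Lemma 4.** *Assume $\kappa_1>1$, and let $J_0$ be a nonzero homogeneous polynomial. Then for some holomorphic polynomial $f$ and some $t\ge0$,*
$$\int_{Q<-t}f\bar J_0e^{2P}d\lambda\ne0.$$

*Proof.* Suppose that all these integrals vanish. Note that
$$|e^{2P-\sigma Q}|=e^{(1-\sigma)Q-|w|^2}$$
for real $\sigma$. For $\sigma$ near $1$ the integral $\int_{\mathbb C^n}f\bar J_0e^{2P-\sigma Q}d\lambda$ converges, and by assumption the region $Q<0$ contributes nothing to it. It therefore extends holomorphically to a neighborhood of $[1,\infty)$.

Put $\delta_i=\sigma+(2-\sigma)\kappa_i^2$. Completing the square, we find for $a\in\mathbb C^n$
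$$\int e^{a\cdot w}\bar J_0e^{2P-\sigma Q}d\lambda=\pi^n\prod_i(\sigma\delta_i)^{-1/2}\,R(\sigma,a)\exp\Big(\sum_i\frac{\kappa_ia_i^2}{2\delta_i}\Big).$$
Here $R$ is a polynomial in $a$ with coefficients rational in $\sigma$. It is nonzero, since its top-degree part is obtained from $\overline{J_0(w)}$ by substituting $a_i/\delta_i$ for $\bar w_i$.

The first zero of $\prod\delta_i$ on $[1,\infty)$ is $\sigma_1=2\kappa_1^2/(\kappa_1^2-1)$. Restrict to a general line $a=\tau a^0$. The last two factors become a power series
$$S(\tau)=R(\tau)e^{E\tau^2},$$
where $E=E(\sigma)$ has a simple pole at $\sigma_1$. By the first paragraph, the coefficients of $S$ have poles of bounded order at $\sigma_1$.

For such a series let $v$ denote the least order at $\sigma_1$ of a coefficient. This is a valuation, and differentiation in $\tau$ does not decrease it. In the identity
$$RS'=(R'+2\tau ER)S,$$
the left side has valuation at least $v(R)+v(S)$, while the right side has valuation $v(R)+v(S)-1$. This is a contradiction. ∎

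**Theorem 2.** *Let $h$ be a polynomial metric on any $X$, and assume that one of the expansions (1.1) terminates. Then $y$ is the only critical point of $D_y$, for every $y\in X$. In particular, $U_y$ is contractible.*

*Proof.* Since $U$ is connected, it is enough to show that $c=\infty$. Assume that $c$ is finite and put $\Omega=\Omega_c$. Then $\partial\Omega$ contains a critical point $p$, for otherwise $c$ could be increased. Also
$$\Omega_r=\Omega\cap\{D<r\}\qquad(0<r\le c),$$
because each component of the right side contains a local minimum.

By Takagi's normal form there are coordinates $w$ at $p$ with
$$D=c+Q(w)+O(|w|^3),$$
where $Q$ is as in (3.1). On a small ball we have $D-c-2\operatorname{Re}P\ge|w|^2/2$. In particular, on the part of $\Omega$ in this ball,
$$|e^{2sP}|\le e^{-s|w|^2/2}.\tag{3.2}$$

Choose a regular function $g$ on $U$ which vanishes at $y$ but not at $p$. Shrink the ball so that $g\ne0$ and $W_c>0$ on its closure. Let $\theta\ge0$ be a cutoff supported in the ball and equal to $1$ near $p$. Let $F_0$ be a holomorphic section of $N$ on the ball.

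We use Hörmander's estimate on the Stein manifold $U$ with weight $e^{-2sD}$. For large $s$ the curvature $2s\omega$ dominates those of $N$ and $K_X$. So we can solve $\bar\partial u=\bar\partial(\theta F_0e^{2sP}/g)$ with
$$\int_U|u|^2e^{-2sD}\omega^n=O(e^{-2s(c+\epsilon)})$$
for some $\epsilon>0$. Since $D<c$ on $\Omega$, the $L^2$ norm of $u$ on $\Omega$ is $O(e^{-s\epsilon})$.

Apply Lemma 3 to $F=\theta F_0e^{2sP}-gu$. Uniformly in $r\le c$, we obtain
$$\int_{\Omega_r}\theta W_r\,e^{2sP}F_0\bar J=O(e^{-s\epsilon}).\tag{3.3}$$

Assume first that $\kappa_1\le1$. Then $Q\ge|\operatorname{Im}w|^2$. Hence on $\Omega$ we have $\operatorname{Im}w=O(|w|^{3/2})$ and $\operatorname{Im}P=O(|w|^{5/2})$. Take $F_0=J$ and $r=c$.

By (3.2), the region $|w|\ge s^{-9/20}$ contributes $O(s^{-\infty})$ to (3.3). On the rest of $\Omega$ the argument of $e^{2sP}$ tends uniformly to zero. Taking real parts, we get
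$$\int_{\Omega\cap\{|w|<s^{-1/2}\}}J\bar J=O(s^{-\infty}).$$
But $\Omega\setminus\{J=0\}$ is an open semianalytic set with $p$ in its closure. By the curve selection lemma and the Łojasiewicz inequality, this integral is bounded below by a power of $s$. This is a contradiction.

Now assume that $\kappa_1>1$. Let $e_1$ be the first coordinate vector. The cone $\Gamma=\{Q<0\}$ is the union of its components $\Gamma^\pm$ containing $\pm e_1$; these may coincide.

Fix a small $\ell>0$. Near $p$ the function $D$ is strictly concave in the direction of $e_1$. Starting from points of $\Omega$ close to $p$ and moving parallel to $e_1$, in the direction in which $D$ decreases, we see that at least one of the points $\pm\ell e_1$ lies in $\Omega$. Let $\Gamma'$ be the union of the corresponding $\Gamma^\pm$.

For $w\in\Gamma^\pm$ and large $s$, the point $w/\sqrt s$ can be joined to $\pm\ell e_1$ inside $\{D<c\}$. So the characteristic function of $\sqrt s\,\Omega_{c-t/s}$ converges almost everywhere to that of $\Gamma'\cap\{Q<-t\}$.

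Let $J_0$ be the lowest homogeneous part of $J$ at $p$, and take for $F_0$ a homogeneous polynomial $f$. Rescale (3.3) by $\sqrt s$. By (3.2) and dominated convergence,
$$\int_{\Gamma'\cap\{Q<-t\}}f\bar J_0e^{2P}d\lambda=0\qquad(t\ge0).$$
The same holds with $\Gamma$ in place of $\Gamma'$. For an even integrand this follows from $\Gamma^-=-\Gamma^+$, and for an odd one it is automatic. This contradicts Lemma 4.

Thus $c=\infty$, and the gradient flow of $D$ contracts $U$ to $y$. ∎

## 4. Acyclic complements

In this section and the next, $X$ is one of the following varieties:

(i) a Grassmannian;

(ii) a spinor variety;

(iii) a smooth quadric of dimension at least $3$;

(iv) the Cayley plane $E_6/P_1$ or the Freudenthal variety $E_7/P_7$.

These are the irreducible Hermitian symmetric spaces of compact type other than $LG(r,2r)$, $r\ge3$. Let $X\subset\mathbb P(V)$ be the minimal embedding, and let $X'\subset\mathbb P(V^*)$ be the closed orbit. The points of $X'$ define the *Schubert divisors* of $X$, whose complements are the big cells.

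In cases (i) and (ii) there are in general infinitely many orbits of hyperplanes. We handle them all by counting points. For Grassmannians the following lemma is Nogin's theorem on the minimum distance of Grassmann codes [No]. We recall the induction, since it also works for spinor varieties.

**Lemma 5.** *Let $X$ be a split variety of type (i) or (ii) over $\mathbb F_q$, with $q$ odd, and let $f\in V^*$ be nonzero. The number $w(f)$ of points of $X(\mathbb F_q)$ with $f\ne0$ is at least $q^n$. Equality implies $[f]\in X'$.*

*Proof.* Let $X$ be the Grassmannian of $k$-dimensional subspaces of a space $W$ of dimension $l$, so that $f\in\Lambda^kW^*$. We use induction on $k$, the case $k=0$ being trivial.

The subspaces containing a vector $v\ne0$ form a Grassmannian of $W/\langle v\rangle$, on which $f$ restricts to the contraction $\iota_vf$. The space $\{v:\iota_vf=0\}$ has dimension $e\le l-k$, with equality only for decomposable $f$. Counting pairs consisting of a subspace and a nonzero vector in it gives
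$$(q^k-1)w(f)\ge(q^l-q^e)q^{(k-1)(l-k)}\ge(q^k-1)q^{k(l-k)}.$$

Now let $X$ be one family of maximal isotropic subspaces in a split quadratic space $W$ of dimension $2k$. Then $V=S^+$ is a half-spin module and $n=k(k-1)/2$. The case $k=1$ is trivial.

The subspaces containing an isotropic vector $v\ne0$ form the spinor variety of $v^\perp/\langle v\rangle$, whose linear span is $v\cdot S^-$. The linear space $\{v\in W:f(v\cdot S^-)=0\}$ is isotropic by the Clifford relation. So it has dimension $e\le k$, with equality only if $f$ is a pure spinor. There are $q^{2k-1}+q^k-q^{k-1}$ isotropic vectors, including zero. Hence
$$(q^k-1)w(f)\ge(q^{2k-1}+q^k-q^{k-1}-q^e)\,q^{(k-1)(k-2)/2}\ge(q^k-1)q^{k(k-1)/2}.$$

In both cases the last inequality is strict unless $[f]\in X'$. ∎

**Theorem 3.** *Let $X$ be a complex variety of one of the types (i)–(iv). Let $H\subset X$ be a reduced hypersurface such that $U=X\setminus H$ has the integral cohomology of a point. Then $H$ is a Schubert divisor.*

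*Proof.* The map $H^2(X,U;\mathbb Z)\to H^2(X,\mathbb Z)=\mathbb Z$ is an isomorphism. Its source is freely generated by the components of $H$. So $H$ is an irreducible hyperplane section $\{f=0\}$. Assume that $[f]\notin X'$.

In cases (i) and (ii), define $f$ over a finitely generated subring $R\subset\mathbb C$, and fix a prime $\ell$. By Poincaré duality, $H^i_c(U,\mathbb Q_\ell)=0$ for $i\ne2n$. The constructibility and base change theorems of étale cohomology show that, after localizing $R$, the same is true of every geometric fibre over $\operatorname{Spec}R$. Localizing further, we may assume that $2$ is invertible and that every reduction of $f$ is nonzero and lies outside $X'$.

At a closed point with residue field $\mathbb F_q$, the Grothendieck–Lefschetz trace formula now gives $w(f)=q^n$. This contradicts Lemma 5.

In case (iii), $H$ is smooth. Then $U$ is an affine quadric, which is homotopy equivalent to the sphere $S^n$.

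In case (iv) we use the list of orbits in $\mathbb P(V^*)$ (see [LM]). Let $e_1,e_2,e_3$ be the diagonal idempotents of the exceptional Jordan algebra $\mathcal J$.

For $E_6$ we have $V^*=\mathcal J$, and the non-closed orbits are represented by $e_1+e_2$ and $e_1+e_2+e_3$. For $E_7$ we have $V^*=\mathbb C\oplus\mathcal J\oplus\mathcal J\oplus\mathbb C$. The non-closed orbits are represented by the same two elements of the first copy of $\mathcal J$, and by $(1,0,0,1)$.

So $f$ is a sum of $k$ weight vectors of a maximal torus $T$, where $k=2$ or $3$. Normalize the roots to have squared length $2$. On the rational span of the differences of these $k$ weights, the squared length is one of the forms
$$4a^2,\qquad 4(a^2+ab+b^2),\qquad 6a^2.$$
None of them represents $2$ over $\mathbb Q$, so this span contains no root.

Let $T'$ be the identity component of the subgroup of $T$ on which the $k$ weights agree. It preserves $U$. No root is trivial on it, so it has the same fixed points on $X$ as $T$. Since $V$ is minuscule, these fixed points are all the weight lines of $V$. Exactly $k$ of them lie in $U$. Thus the Euler characteristic of $U$ equals $k\ne1$, a contradiction. ∎

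**Corollary 1.** *Every Zariski open subset of $X$ biholomorphic to $\mathbb C^n$ is a big cell.*

*Proof.* The subset is Stein, so its complement is a hypersurface. ∎

## 5. Rigidity

We call $\omega$ *symmetric* if it is invariant under a maximal compact subgroup of $\operatorname{Aut}^0(X)$. Equivalently, it is a multiple of the pull-back of the standard form by an automorphism.

**Theorem 4.** *Let $X$ be of one of the types (i)–(iv), and let $h$ be a polynomial metric, for example a projectively induced one. If one of the expansions (1.1) terminates, then $\omega$ is symmetric. In particular, this holds if the Szegő kernel or the Bergman kernel of the disc bundle has no logarithmic term.*

*Proof.* Write $L=\mathcal O(k)$. By Theorems 2 and 3, the divisor of $K(\cdot,y)$ is $k$ times a Schubert divisor for every $y$.

Since $K(y,y)\ne0$, every component of the divisor of $K$ dominates $\bar X$. Looking at a general fibre, we see that there is only one component and that it has multiplicity $k$. Therefore
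$$K(x,y)=\langle x,y\rangle^k$$
for a sesquilinear form on $V$. After multiplication by a root of unity, the form is positive on the nonzero vectors of the cone over $X$. It is then Hermitian, by the identity theorem.

The antilinear map $\Phi:V\to V^*$, $y\mapsto\langle\cdot,y\rangle$, defines a morphism $\bar X\to X'$. This morphism is finite, since it pulls back $\mathcal O(1)$ to $\mathcal O(1)$. It is onto, since $\dim X'=\dim X$. As $X'$ spans $\mathbb P(V^*)$, the map $\Phi$ is bijective and identifies the two cones.

Let $G\subset GL(V)$ be the identity component of the stabilizer of the cone over $X$. For $g\in G$, the transpose $g^t$ preserves the cone over $X'$. So the adjoint $g^*=\Phi^{-1}g^t\Phi$ also belongs to $G$. Consequently the skew-adjoint elements of the Lie algebra of $G$ constitute a real form of it.

These elements preserve $K$, so they act on $X$ by Killing fields. We have obtained a real form of the simple Lie algebra of $\operatorname{Aut}(X)$ inside the Lie algebra of the compact isometry group of $\omega$. It is therefore a compact real form, and $\omega$ is symmetric. ∎

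**Corollary 2.** *Let $X$ be of one of the types (i)–(iv), and let $h$ be any smooth positive metric. If one of the expansions (1.1) is finite, then $\omega$ is symmetric and the quantization is regular.*

*Proof.* Apply Lemma 1 and Theorem 4. The functions $T_m$ are then invariant under a transitive group. ∎

**Remark.** The restriction on $X$ comes from Theorem 3. The inequality of Lemma 5 fails for Lagrangian Grassmannians: already on $LG(2,4)=Q^3$ the complement of a split smooth hyperplane section has $q^3-q$ points. We do not know whether Theorem 4 holds for $LG(r,2r)$ with $r\ge3$.

## References

[ALZ] C. Arezzo, A. Loi, F. Zuddas, *Szegő kernel, regular quantizations and spherical CR-structures*, Math. Z. 275 (2013).

[BBS] R. Berman, B. Berndtsson, J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. 46 (2008).

[EXX] P. Ebenfelt, M. Xiao, H. Xu, *Szegő kernels and logarithmic flatness of Kähler metrics*, arXiv:2611.27099.

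[EZ] M. Engliš, G. Zhang, *Ramadanov conjecture and line bundles over compact Hermitian symmetric spaces*, Math. Z. 264 (2010).

[KS] A. Karabegov, M. Schlichenmaier, *Identification of Berezin–Toeplitz deformation quantization*, J. Reine Angew. Math. 540 (2001).

[LM] J. M. Landsberg, L. Manivel, *The projective geometry of Freudenthal's magic square*, J. Algebra 239 (2001).

[LMZ] A. Loi, R. Mossa, F. Zuddas, *Finite TYCZ expansions and cscK metrics*, arXiv:1903.07679.

[LPZ] A. Loi, M. Palmieri, F. Zuddas, *The Szegő log-term and local rigidity of Kähler–Einstein polarizations of compact Hermitian symmetric spaces*, arXiv:2611.12708.

[LS] Z. Lu, Y. Shi, *Local rigidity of Bergman logarithmic flatness on compact Hermitian symmetric spaces*, arXiv:2611.14507.

[LT] Z. Lu, G. Tian, *The log term of the Szegő kernel*, Duke Math. J. 125 (2004).

[No] D. Yu. Nogin, *Codes associated to Grassmannians*, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, 1996.
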